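\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,microtype}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[left=3.5cm,right=3.5cm,top=3.25cm,bottom=3.25cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}

\title{A short proof that gauge equivalence is homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof that gauge equivalence, left homotopy and Sullivan homotopy agree for Maurer--Cartan elements in a complete differential graded Lie algebra with arbitrary coefficients.
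  It rests on one induction, which uses only the naturality and the leading term of the gauge action.
  The same argument applies to $L_\infty$-algebras and $A_\infty$-algebras, and yields a non-abelian Poincar\'e lemma.
\end{abstract}

\maketitle

\section{Introduction}

The degree 1 solutions of $d\xi+\frac12[\xi,\xi]=0$ in a differential graded Lie algebra (dgla), its Maurer--Cartan elements, carry several equivalence relations; many are compared in~\cite{dp16}.
Two solutions may lie in one orbit of the gauge group, or be joined by a polynomial path, called a Sullivan homotopy.
Regarded as maps out of the Chevalley--Eilenberg algebra, they may also be left homotopic in the sense of model categories.
For pronilpotent dglas, the first two relations agree by a theorem of Schlessinger and Stasheff~\cite{ss}.
Guan~\cite[Theorem~5.1]{guan} showed that all three agree for a complete dgla with coefficients in any commutative differential graded algebra (cdga).
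The aim of this paper is to give a simpler proof of Guan's theorem.

The original argument of~\cite{ss} combines an induction with the Baker--Campbell--Hausdorff formula.
Fiorenza and Manetti~\cite[Appendix~A]{fm06} replace it by the obstruction theory of deformation functors.
Another approach reads a Sullivan homotopy as a differential equation and integrates it in the gauge group~\cite[Theorem~4.4]{cl10},~\cite{vor12}.
For $L_\infty$-algebras, where the degree 0 elements no longer exponentiate to a gauge group, Dolgushev and Rogers~\cite[Lemma~B.2]{dr15} straighten a homotopy using an infinite sequence of 2-simplices; see also~\cite{get09,rn18}.
These results do not treat left homotopy.
To include it, Guan uses the Sullivan cylinder~\cite[Section~2.2]{fot08}, an integral formula from~\cite{bl05}, semi-completed symmetric algebras, a sum over trees, and the comparison of left and right homotopy in a model category.

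The proof below needs none of these tools.
We show that two Maurer--Cartan elements which agree modulo an acyclic ideal are gauge equivalent (Lemma~\ref{key}), by repeatedly \emph{adding} a primitive of the error to the gauge parameter.
Gauge transformations are never composed, so no group law is involved, and only the leading term of the action matters.
The two ends of any cylinder object agree modulo an acyclic ideal, so left homotopy implies gauge equivalence.
Two explicit formulae then close the cycle of implications.

Successive approximation along a filtration is classical, both in deformation theory~\cite{ss,gm88} and in the lifting lemma for Sullivan algebras~\cite[Section~12]{fht01}.
The closest earlier statements to Lemma~\ref{key} that we know are~\cite[Lemma~5.1 and Proposition~A.1]{fm06}, for dglas over Artin rings, which are attributed there in essence to~\cite{ss}.
The mapping path space used below is also standard, and the exponential formula of Section~\ref{infty} is Guan's when the coefficients are the ground field.
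Our contribution is the reduction of the whole theorem to this one lemma, and of the lemma to three evident properties of the action.

Section~\ref{prelim} fixes the definitions, and Section~\ref{main} contains the proof.
In Section~\ref{infty} we check the same three properties for $L_\infty$-algebras and $A_\infty$-algebras, and obtain a short formula for homotopy with arbitrary coefficients.
Section~\ref{poincare} deduces the Poincar\'e lemma of~\cite{guan}.
We do not rederive the tree expansions of~\cite{guan}, which play no part here.

\subsection{Notation and conventions}

We work over a field $k$ of characteristic zero, with cohomological $\mathbb Z$-gradings and the Koszul sign rule.
Differential graded algebras (dgas) and cdgas are unital and may be unbounded.
A pseudocompact space $V$ is an inverse limit of finite-dimensional ones, and $V^*$ is its continuous dual.
For a discrete space $B$, the tensor product $V\otimes B$ is completed, so that $V\otimes B\cong\Hom(V^*,B)$.

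\section{Preliminaries on Maurer--Cartan elements}
\label{prelim}

This section only recalls definitions, in the setting of~\cite{guan}.
Let $V$ be pseudocompact, and let $U=\Sigma^{-1}V^*$ be its dual with degrees raised by one.
An \emph{$L_\infty$-structure} on $V$ is a differential $d_R$ without constant term on the symmetric algebra $R=SU$.
An \emph{$A_\infty$-structure} is such a differential on the tensor algebra $R=TU$.
The word \emph{algebra} will mean cdga in the first case and dga in the second.
Dglas and non-unital dgas are the structures for which $d_RU$ has only linear and quadratic terms.

\begin{defn}\label{complete}
  We call $V$ \emph{complete} if there is a filtration $0=U_0\subseteq U_1\subseteq\cdots$ with union $U$ such that $d_RU_{n+1}$ lies in the subalgebra generated by $U_n$, for all $n$.
\end{defn}

\begin{rem}
  For a dgla this is pronilpotence.
  Given the closed lower central series $\Gamma_n$ of a pronilpotent $V$, one obtains the $U_n$ as the annihilators of the chain $\Gamma_1\supseteq d\Gamma_1+\Gamma_2\supseteq\Gamma_2\supseteq d\Gamma_2+\Gamma_3\supseteq\cdots$.

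  In~\cite{guan} completeness is phrased as cofibrancy of $R$, but it is this filtration that is used there to define the gauge action~\cite[Remark~2.9]{guan}.
  Cofibrancy alone would not give the action a meaning.
  For example, the cone on $\mathfrak{sl}_2$ is represented by the Weil algebra, which is cofibrant.
  If $[a,b]=2b$ in $\mathfrak{sl}_2$ and $\varepsilon$ is a closed coefficient of degree 1, then $e^a$ would have to multiply $b\otimes\varepsilon$ by $\sum 2^n/n!$.
\end{rem}

From now on $V$ is complete.
For an algebra $B$, the set $\MC(V,B)$ of Maurer--Cartan elements in $V\otimes B$ is the set of algebra maps $R\to B$.
Let $\tau\in V\otimes U$ be the Maurer--Cartan element given by $\id_R$.
Through $f\mapsto(\id\otimes f)\tau$ we identify
\[
  \{\text{linear maps } U\to B \text{ of degree } i-1\}=(V\otimes B)^i .
\]
A Maurer--Cartan element is then the restriction to $U$ of its algebra map, and linear maps out of $B$ act on $V\otimes B$ by composition.

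Write $A[t,dt]=A\otimes k[t,dt]$, where $k[t,dt]$ is the cdga of polynomial forms on the line.
Let $\ev_0,\ev_1\colon A[t,dt]\to A$ be the evaluations at $t=0$ and $t=1$.

\begin{defn}
  Let $A$ be an algebra and $\xi,\eta\in\MC(V,A)$.
  \begin{enumerate}
    \item They are \emph{Sullivan homotopic} if $\ev_0h=\xi$ and $\ev_1h=\eta$ for some algebra map $h\colon R\to A[t,dt]$.
    \item A \emph{cylinder object} for $R$ is an algebra $C$ with algebra maps $i_0,i_1\colon R\to C$ and a quasi-isomorphism $p\colon C\to R$ such that $pi_0=pi_1=\id$.
      The elements $\xi,\eta$ are \emph{left homotopic} if $Hi_0=\xi$ and $Hi_1=\eta$ for some cylinder object $C$ and some algebra map $H\colon C\to A$.
  \end{enumerate}
\end{defn}

This is left homotopy~\cite[Section~4]{ds95} in the model structure of~\cite{hin97}.
Requiring $(i_0,i_1)$ to be a cofibration gives the same relation, as one sees by factoring it as a cofibration followed by a weak equivalence.

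Now let $V$ be a dgla, and let $d=d_V+d_B$ be the differential of $V\otimes B$.
Let $F^n\subseteq V\otimes B$ consist of the elements vanishing on $U_n$.
Then $F^0=V\otimes B$ and $d_BF^n\subseteq F^n$, and Definition~\ref{complete} says that
\begin{equation}\label{filt}
  d_VF^n\subseteq F^{n+1},\qquad [V\otimes B,F^n]\subseteq F^{n+1}.
\end{equation}

\begin{defn}
  The \emph{gauge action} of $x\in(V\otimes B)^0$ on $\xi\in\MC(V,B)$ is
  \begin{equation}\label{gauge}
    e^x\cdot\xi=\xi+\sum_{m\ge1}\frac{(\ad_x)^{m-1}}{m!}\bigl([x,\xi]-dx\bigr).
  \end{equation}
  We say that $\xi$ and $\eta$ are \emph{gauge equivalent} if $\eta=e^x\cdot\xi$ for some $x$.
\end{defn}

By~\eqref{filt}, the sum is finite on each $u\in U$.
It is classical that $e^x\cdot\xi$ is again Maurer--Cartan; Proposition~\ref{agree} gives a proof independent of Section~\ref{main}.

\section{Gauge equivalence and homotopy in dglas}
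\label{main}

In this section we prove the following theorem, which is~\cite[Theorem~5.1]{guan}.

\begin{thm}\label{thesame}
  Let $V$ be a complete dgla, $A$ a cdga, and $\xi,\eta\in\MC(V,A)$.
  The following are equivalent:
  \begin{enumerate}
    \item $\xi$ and $\eta$ are gauge equivalent;
    \item $\xi$ and $\eta$ are left homotopic;
    \item $\xi$ and $\eta$ are Sullivan homotopic.
  \end{enumerate}
\end{thm}

Write $x*\xi=e^x\cdot\xi\in\MC(V,B)$.
We use only three properties of this operation.
\begin{itemize}
  \item[(G1)] $f(x*\xi)=(fx)*(f\xi)$ for every algebra map $f\colon B\to B'$.
  \item[(G2)] $0*\xi=\xi$.
  \item[(G3)] If $z$ vanishes on $U_n$, then $(x+z)*\xi=x*\xi-d_Bz$ on $U_{n+1}$.
\end{itemize}
The first two are clear from~\eqref{gauge}.
For the third, replacing $x$ by $x+z$ in~\eqref{gauge} adds $-d_Bz-d_Vz$ and brackets with an entry $z$ or $dz$.
By~\eqref{filt}, all of these terms except $-d_Bz$ lie in $F^{n+1}$.

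\begin{lem}\label{key}
  Let $p\colon B\to B'$ be an algebra map with acyclic kernel $I$.
  If $\xi,\eta\in\MC(V,B)$ satisfy $p\xi=p\eta$, then $\eta=x*\xi$ for some $x\colon U\to I$.
\end{lem}

\begin{proof}
  Choose a linear map $K\colon I\to I$ of degree $-1$ with $d_BK+Kd_B=\id$.
  Define linear maps $x_n,\delta_n\colon U\to I$ by
  \[
    x_0=0,\qquad \delta_n=x_n*\xi-\eta,\qquad x_{n+1}=x_n+K\delta_n .
  \]
  Here $\delta_n$ lands in $I$ because $p(x_n*\xi)=0*p\xi=p\eta$, by (G1) and (G2).

  We claim that $\delta_n$ vanishes on $U_n$, which is trivial for $n=0$.
  If it holds for $n$, then the algebra maps $x_n*\xi$ and $\eta$ agree on $d_RU_{n+1}$.
  They commute with the differentials, so $d_B\delta_n=0$ on $U_{n+1}$.
  By (G3),
  \[
    \delta_{n+1}=\delta_n-d_BK\delta_n=Kd_B\delta_n=0\quad\text{on }U_{n+1},
  \]
  proving the claim.
  Hence there is a map $x$ which equals $x_n$ on $U_n$ for every $n$.
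  By (G3) again, $x*\xi=x_n*\xi=\eta$ on each $U_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thesame}]
  $(1)\Rightarrow(3)$.
  If $\eta=x*\xi$, put $h=(tx)*\xi\in\MC(V,A[t,dt])$.
  Then $\ev_0h=\xi$ and $\ev_1h=\eta$ by (G1) and (G2).

  $(3)\Rightarrow(2)$.
  Given $h$, form the mapping path space
  \[
    C=\{(r,a)\in R\times A[t,dt] : \xi(r)=\ev_0(a)\}.
  \]
  The projection $p\colon C\to R$ is surjective, and its kernel $\ker\ev_0$ is contracted by $\int_0^t$.
  So $C$ is a cylinder object with $i_0(r)=(r,\xi(r))$ and $i_1(r)=(r,h(r))$, and $H(r,a)=\ev_1(a)$ is a left homotopy from $\xi$ to $\eta$.

  $(2)\Rightarrow(1)$.
  Let $H\colon C\to A$ be a left homotopy.
  Since $pi_0=pi_1=\id$, the quasi-isomorphism $p$ is surjective, so its kernel is acyclic.
  Lemma~\ref{key} gives $i_1=y*i_0$ for some $y$.
  Applying $H$ gives $\eta=(Hy)*\xi$ by (G1).
\end{proof}

\section{Gauge equivalence in $L_\infty$- and $A_\infty$-algebras}
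\label{infty}

Let $V$ be a complete $L_\infty$-algebra or $A_\infty$-algebra.
The proofs of Lemma~\ref{key} and Theorem~\ref{thesame} mention neither brackets nor commutativity.
To extend them, it is enough to exhibit an operation satisfying (G1)--(G3).

For an algebra $B$, let $P=B\sqcup R$ be the coproduct: the tensor product for cdgas, and the free product for dgas.
As a graded algebra, $P$ is freely generated over $B$ by $U$.
So each $x\in(V\otimes B)^0$ determines a derivation $\tilde x$ of $P$, of degree $-1$, with $\tilde x(B)=0$ and $\tilde x(u)=-x(u)$ for $u\in U$.
Extend $\xi\in\MC(V,B)$ to $P$ by the identity on $B$, and put
\begin{equation}\label{short}
  \theta_x=[\tilde x,d_P]=\tilde xd_P+d_P\tilde x,\qquad x*\xi=\xi\circ e^{\theta_x}\big|_R .
\end{equation}

\begin{lem}\label{operation}
  Formula~\eqref{short} defines an element of $\MC(V,B)$, and it satisfies \textup{(G1)--(G3)}.
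\end{lem}

\begin{proof}
  The map $\theta_x$ is a degree 0 derivation which commutes with $d_P$ and kills $B$.
  It preserves the subalgebra $P_n$ generated by $B$ and $U_n$, and
  \begin{equation}\label{theta}
    \theta_xu=\tilde x(d_Ru)-d_Bx(u)\in P_n\qquad\text{for } u\in U_{n+1}.
  \end{equation}
  By the Leibniz rule, the elements killed by some power of $\theta_x$ form a subalgebra.
  By~\eqref{theta} and induction, it contains every $P_n$.
  Thus $e^{\theta_x}$ is a well-defined automorphism of the algebra $P$, and $x*\xi\in\MC(V,B)$.
  The construction is natural in $B$ and $\theta_0=0$, which gives (G1) and (G2).

  Suppose that $z$ vanishes on $U_n$, and let $u\in U_{n+1}$.
  Then $\tilde z$ kills $P_n$, so $\theta_{x+z}=\theta_x$ on $P_n$, and $\theta_{x+z}u=\theta_xu-d_Bz(u)$ by~\eqref{theta}.
  Since $\theta_x$ kills $B$, we get $\theta_{x+z}^mu=\theta_x^mu$ for $m\ge2$.
  Hence $e^{\theta_{x+z}}u=e^{\theta_x}u-d_Bz(u)$, and applying $\xi$ gives (G3).
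\end{proof}

\begin{thm}\label{general}
  Let $V$ be a complete $L_\infty$-algebra and $A$ a cdga, or let $V$ be a complete $A_\infty$-algebra and $A$ a dga.
  For $\xi,\eta\in\MC(V,A)$, the following are equivalent:
  \begin{enumerate}
    \item $\eta=\xi\circ e^{[\tilde x,d_P]}\big|_R$ for some $x\in(V\otimes A)^0$, where $P=A\sqcup R$;
    \item $\xi$ and $\eta$ are left homotopic;
    \item $\xi$ and $\eta$ are Sullivan homotopic.
  \end{enumerate}
\end{thm}

\begin{proof}
  By Lemma~\ref{operation}, the proofs of Lemma~\ref{key} and Theorem~\ref{thesame} apply word for word.
\end{proof}

For $A=k$ we have $P=R$, and (1) is the formula of~\cite[Theorem~4.3]{guan}.
For general $A$ it takes the place of~\cite[Theorem~4.7]{guan}, with no semi-completion and no bound on the dimension of $V$.
Although the proofs above do not require it, the two operations denoted by $*$ agree.

\begin{prop}\label{agree}
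  Let $V$ be a complete dgla, or a complete dga with the commutator bracket.
  Then~\eqref{short} equals~\eqref{gauge}.
  In particular, $e^x\cdot\xi$ is Maurer--Cartan.
\end{prop}

\begin{proof}
  We compute in the dgla $V\otimes P$, where $d\tau=-\frac12[\tau,\tau]$ and $\tilde x\tau=-x$.
  Here $\tilde x$ is a derivation of the bracket which anticommutes with $d_V$.
  So $\theta_x=\tilde xd+d\tilde x$, and
  \[
    \theta_x\tau=-\tfrac12\tilde x[\tau,\tau]-dx=[x,\tau]-dx .
  \]
  The derivation $\theta_x$ kills $x$ and $dx$, so $\theta_x^m\tau=(\ad_x)^{m-1}([x,\tau]-dx)$ for $m\ge1$.
  Divide by $m!$, sum, and apply $\xi$, which fixes $x$ and sends $\tau$ to $\xi$.
\end{proof}

\begin{rem}
  Over $A[t,dt]$ we have $\theta_{tx}=t\theta_x+dt\,\tilde x$, and the two summands commute because $\tilde x^2=0$.
  The homotopy $(tx)*\xi$ therefore sends $u$ to $\xi(e^{t\theta_x}u)-dt\,x(u)$, whose $dt$-component is constant.
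  So Theorem~\ref{general} also shows that any Sullivan homotopy can be replaced by one with the same ends which is rectified in the sense of~\cite{dr15}.
\end{rem}

\section{A non-abelian Poincar\'e lemma}
\label{poincare}

Take $k=\mathbb R$.
The following is~\cite[Theorem~6.2]{guan}, which answered a question of Voronov~\cite{vor12}.
It is a special case of Lemma~\ref{key}.

\begin{thm}
  Let $M$ be a contractible manifold, $q\in M$, and $V$ a complete $L_\infty$-algebra.
  Every $\xi\in\MC(V,\Omega(M))$ has the form $x*c$, where the constant $c$ is the value of $\xi$ at $q$.
\end{thm}

\begin{proof}
  Evaluation $\ev_q\colon\Omega(M)\to\mathbb R$ is a surjective quasi-isomorphism, so its kernel is acyclic.
  Since $\ev_qc=\ev_q\xi$, Lemma~\ref{key} applies to the operation~\eqref{short}.
\end{proof}

\begin{thebibliography}{FHT01}

\bibitem[BL05]{bl05}
J.~Block and A.~Lazarev, \emph{Andr\'e--Quillen cohomology and rational homotopy of function spaces}, Adv. Math. \textbf{193} (2005), 18--39.

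\bibitem[CL10]{cl10}
J.~Chuang and A.~Lazarev, \emph{Feynman diagrams and minimal models for operadic algebras}, J. Lond. Math. Soc. \textbf{81} (2010), 317--337.

\bibitem[DP16]{dp16}
V.~Dotsenko and N.~Poncin, \emph{A tale of three homotopies}, Appl. Categ. Structures \textbf{24} (2016), 845--873.

\bibitem[DR15]{dr15}
V.~A. Dolgushev and C.~L. Rogers, \emph{A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra \textbf{430} (2015), 260--302.

\bibitem[DS95]{ds95}
W.~G. Dwyer and J.~Spali\'nski, \emph{Homotopy theories and model categories}, Handbook of Algebraic Topology, North-Holland, 1995, 73--126.

\bibitem[FHT01]{fht01}
Y.~F\'elix, S.~Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[FM06]{fm06}
D.~Fiorenza and M.~Manetti, \emph{$L_\infty$-algebras, Cartan homotopies and period maps}, arXiv:math/0605297.

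\bibitem[FOT08]{fot08}
Y.~F\'elix, J.~Oprea and D.~Tanr\'e, \emph{Algebraic Models in Geometry}, Oxford University Press, 2008.

\bibitem[Get09]{get09}
E.~Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. \textbf{170} (2009), 271--314.

\bibitem[GM88]{gm88}
W.~M. Goldman and J.~J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem[Gua18]{guan}
A.~Guan, \emph{Gauge equivalence for complete $L_\infty$-algebras}, arXiv:1807.11932.

\bibitem[Hin97]{hin97}
V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra \textbf{25} (1997), 3291--3323.

\bibitem[RN18]{rn18}
D.~Robert-Nicoud, \emph{Operads and Maurer--Cartan spaces}, arXiv:1807.02129.

\bibitem[SS12]{ss}
M.~Schlessinger and J.~Stasheff, \emph{Deformation theory and rational homotopy type}, arXiv:1211.1647.

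\bibitem[Vor12]{vor12}
T.~Voronov, \emph{On a non-Abelian Poincar\'e lemma}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2855--2872.

\end{thebibliography}

\end{document}
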